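\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{corollary}{Corollary}
\numberwithin{corollary}{subsection}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\et}{\overline{\eta}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
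\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\DD}{DD}

\begin{document}
\title[Global Gravitational Anomalies]{Global Gravitational Anomaly Cancellation in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global anomaly of every combination of tensor twisted Dirac and signature operators on $4k-2$ dimensional spin manifolds whose local anomaly cancels. Along any loop, the holonomy of the corresponding product of determinant and Pfaffian lines is a sign, read off from the monodromy on the middle mod $2$ cohomology. It is always $+1$ in dimension $8m-2$, and both signs occur in each dimension $8m+2$. This turns the curvature formulas of Han and Liu into identifications of line bundles with connection. In dimension $4k-3$ we lift their cohomological formulas for index gerbes to integral cohomology. In dimension $4k-1$ we evaluate the constants in their formulas for $\eta$-invariants, and we prove two conjectures of Han and Zhang.
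\end{abstract}

\maketitle

\section{Introduction}

Alvarez-Gaum\'e and Witten \cite{AW} computed the perturbative gravitational anomalies of spin-$\frac12$, spin-$\frac32$ and self-dual tensor fields. In dimensions $2$, $6$ and $10$ they found the relations
\begin{equation}\label{aw}
-\widehat I_{1/2}+\widehat I_A=0,\qquad 21\widehat I_{1/2}-\widehat I_{3/2}+8\widehat I_A=0,\qquad -\widehat I_{1/2}+\widehat I_{3/2}+\widehat I_A=0.
\end{equation}
Each relation says that a certain product of determinant line bundles is flat for the Bismut-Freed connection \cite{BF}. The holonomy of this flat bundle is Witten's global anomaly \cite{W}, and the relation gives no information about it.

Han and Liu \cite{HL} extended (\ref{aw}) to every dimension $4k-2$, using the modular invariance method of \cite{Liu}. Their main theorem is an identity between curvatures. They treat holonomy only for loops that come from $\ZZ/N$ surfaces, and express it through a Chern number which they do not evaluate. In dimension $4k-1$ they show that an exponential of $\eta$-invariants is constant in families, and the constant is left undetermined.

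When the mapping torus of a loop is a spin boundary, the holonomy can be computed from the Atiyah-Patodi-Singer theorem. This is Witten's argument; for later work in dimension $10$ see Sati \cite{Sa} and Monnier \cite{Mo}. However, the spin bordism group $\Omega^{Spin}_{4k-1}$ does not vanish in general. Two results are known beyond the bounding case.
\begin{itemize}
\item In dimension $8m+3$, Miller and Lee \cite{ML} expressed the Rokhlin invariant by $\eta$-invariants (see also \cite{LMW,Liu}). Fischer and Kreck proved that this expression is an integer for non-bounding manifolds as well; we quote their theorem from \cite[\S1.2]{Da}.
\item Bunke \cite[\S13]{Bu} proved that his universal $\eta$-invariant vanishes on $\Omega^{Spin}_{4k-1}$. This settles products of determinant lines in which no signature operator occurs.
\end{itemize}
These results do not cover Pfaffian lines, twisted signature operators, or the signature operator in dimension $8m-2$.

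In this paper we treat all of these cases together. Take any product of determinant or Pfaffian lines of tensor twisted Dirac and signature operators whose local anomaly cancels, and let $u$ be the virtual number of signature operators in it. We prove that its holonomy along \emph{every} loop $\gamma$ is
\[
(-1)^{u\,d(\gamma)},\qquad d(\gamma)=\dim\{\text{classes in }H^{2k-1}(Z;\ZZ/2)\text{ fixed by the monodromy}\},
\]
where $Z$ is the fiber (Theorem \ref{main}). For the combinations of Han and Liu, the global anomaly therefore vanishes in dimension $8m-2$. In dimension $8m+2$ an anomaly of order exactly $2$ remains (Corollaries \ref{odd} and \ref{even}).

For fibers of dimension $4k-3$, Han and Liu obtained relations among the de Rham classes of index gerbes. We prove integral relations among the Dixmier-Douady classes (Theorem \ref{gerbe}). We make no claim about the connections on these gerbes.

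In dimension $4k-1$ we show that every locally anomaly free combination of $\eta$-invariants is given by the mod $2$ Kervaire semicharacteristic (Theorem \ref{eta}). Han and Zhang \cite{HZ} proved that the reduced $\eta$-invariant of the Witten bundle is a meromorphic modular form modulo $\ZZ[[q^{1/2}]]$, and Bunke \cite[Theorem 13.9]{Bu} made it holomorphic. Conjectures 4.1 and 4.2 of \cite{HZ} ask for a refinement modulo $2\ZZ[[q^{1/2}]]$ in dimension $8m+3$. To our knowledge they have remained open. We prove both, with holomorphic forms (Corollary \ref{hz}).

The proofs rest on a good choice of a spin manifold bounded by two copies of a given $4k-1$ dimensional manifold. We obtain it from the Anderson-Brown-Peterson splitting \cite{ABP}, and compute with it after multiplying by a Bott manifold. The idea of multiplying by an auxiliary manifold to produce a boundary is taken from \cite{HZ}, where powers of $\CC P^1$ are used. The sign comes from the quadratic linking forms of Brumfiel and Morgan \cite{BM}. For the semicharacteristic as an invertible field theory, see \cite{HSV}.

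\section{Results}

Section 2.1 fixes the notation, and Sections 2.2--2.4 contain the statements. Their proofs are in Section 3.

\subsection{Geometric Settings}

Let $M\to Y$ be a smooth fiber bundle with closed fiber $Z$ and spin vertical tangent bundle $TZ$. A metric $g^Z$ and a horizontal distribution determine a Euclidean connection $\nabla^Z$ on $TZ$, as in \cite{BF}. We write $D^Z\otimes E$ for the family Dirac operator twisted by $E$. Twisting by the spinor bundle of $TZ$ gives the signature operator $D^Z_{sig}$ if $\dim Z$ is even, and the odd signature operator $B^Z_{sig}$ if $\dim Z$ is odd.

Let $\cR=\ZZ[\lambda_1,\lambda_2,\dots]$. Given $V\in\cR$ and a Euclidean bundle $T$ with connection, define $V(T)$ by the substitution
\[
1+\sum_{i\ge1}\lambda_it^i=\Lambda_t(\widetilde T),\qquad \widetilde T=T_\CC-\CC^{\operatorname{rk}T}.
\]
Then $V(T)$ is the complexification of a virtual real bundle with connection. It does not change when a trivial summand is added to $T$, and its rank is the constant term of $V$. We write $V$ for $V(T)$ when $T$ is the tangent bundle or the vertical tangent bundle.

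Fix $k\ge1$, and put
\[
\nu=2\ \text{ if $k$ is odd},\qquad \nu=1\ \text{ if $k$ is even}.
\]
We regard $\ch V$ and
\[
\Ah=\prod_{i=1}^{2k}\frac{x_i/2}{\sinh(x_i/2)},\qquad \Lh=\prod_{i=1}^{2k}\frac{x_i}{\tanh(x_i/2)}
\]
as series in the Pontryagin classes or forms. The degree $4k$ component $\Lh^{(4k)}$ is the Hirzebruch polynomial $L_k$.

\begin{definition}
A pair $(V,U)$ of elements of $\cR$ is \emph{locally anomaly free} if
\begin{equation}\label{laf}
\frac1\nu\{\Ah\ch V\}^{(4k)}+\frac12\{\Lh\ch U\}^{(4k)}=0\quad\text{in }\QQ[p_1,\dots,p_k].
\end{equation}
We denote the rank of $U$ by $u$.
\end{definition}

Modular invariance provides the basic example. Set
\[
\Theta_2=\bigotimes_{n\ge1}S_{q^n}(\widetilde T)\otimes\bigotimes_{n\ge1}\Lambda_{-q^{n-1/2}}(\widetilde T)\in\cR[[q^{1/2}]].
\]
Let $8\delta_2=-1-24q^{1/2}-\cdots$ and $\varepsilon_2=q^{1/2}+8q+\cdots$ be the usual modular forms of weights $2$ and $4$ over $\Gamma^0(2)$; their coefficients are integers. Put $m=[k/2]$, and define $b_0,\dots,b_m\in\cR$ and $E_k\in\cR$ by
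\[
\Theta_2\equiv\sum_{r=0}^mb_r(8\delta_2)^{k-2r}\varepsilon_2^r \mod q^{(m+1)/2},\qquad E_k=\sum_{r=0}^m2^{3k-6r}b_r.
\]
For even $k$ the $b_r$ are called $z_r$ in \cite{HL}. Liu \cite{Liu} proved that $\{\Ah\ch\Theta_2\}^{(4k)}$ is a holomorphic modular form of weight $2k$ over $\Gamma^0(2)$ with coefficients in $\QQ[p_1,\dots,p_k]$, and that
\begin{equation}\label{liu}
L_k=\{\Ah\ch E_k\}^{(4k)}.
\end{equation}
Hence $(-E_k,1)$ is locally anomaly free for odd $k$, and $(-E_k,2)$ is locally anomaly free for even $k$. The first cases are $E_1=-8$, $E_2=16-\widetilde T$ and $E_3=8\widetilde T+64$.

\subsection{Determinant Line Bundles and Global Anomaly Cancellation}

Let $\dim Z=4k-2$. The determinant line bundles $\cL_{D^Z\otimes E}$ carry the Quillen metric and the Bismut-Freed connection. When $k$ is odd and $E$ is real, $\cL_{D^Z\otimes E}$ has a canonical square root with connection, the Pfaffian line bundle \cite[\S3]{F}. Let $\cP_{D^Z\otimes E}$ be the Pfaffian line for odd $k$ and the determinant line for even $k$. These definitions extend multiplicatively to virtual bundles.

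The curvature of $\cP_{D^Z\otimes V}\otimes\cL_{D^Z_{sig}\otimes U}$ is $2\pi\ii$ times the fiber integral of the left side of (\ref{laf}). For a loop $\gamma$ in $Y$ with monodromy $\phi:Z\to Z$, set
\[
d(\gamma)=\dim\ker\big(\phi^*-1:H^{2k-1}(Z;\ZZ/2)\to H^{2k-1}(Z;\ZZ/2)\big).
\]

\begin{theorem}\label{main}
Let the fiber be $4k-2$ dimensional and let $(V,U)$ be locally anomaly free. Then the holonomy of
\[
\cP_{D^Z\otimes V}\otimes\cL_{D^Z_{sig}\otimes U}
\]
along any loop $\gamma$ in $Y$ is $(-1)^{u\,d(\gamma)}$. In particular, for even $u$ this bundle is trivial as a Hermitian line bundle with connection. If $k$ is even, then $u$ is always even.
\end{theorem}

Applying this to the pairs given by (\ref{liu}), we obtain the global form of the main theorem of \cite{HL}.

\begin{corollary}\label{odd}
If the fiber is $8m+2$ dimensional, then
\begin{equation}\label{oddline}
\cL_{D^Z_{sig}}\otimes\bigotimes_{r=0}^m\big(\cL_{D^Z\otimes b_r}\big)^{-4\cdot2^{6m-6r}}
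\end{equation}
has holonomy $(-1)^{d(\gamma)}$ along every loop $\gamma$. Its square is trivial as a line bundle with connection. For each $m\ge0$ there is a family for which (\ref{oddline}) has holonomy $-1$.
\end{corollary}

\begin{corollary}\label{even}
If the fiber is $8m-2$ dimensional, there is an isomorphism of Hermitian line bundles with connection
\[
\big(\cL_{D^Z_{sig}}\big)^2\cong\bigotimes_{r=0}^m\big(\cL_{D^Z\otimes b_r}\big)^{2^{6m-6r}}.
\]
\end{corollary}

In the three dimensions of (\ref{aw}) these statements read as follows.

\begin{corollary}
For fibers of dimension $2$, $6$ and $10$, the bundles
\[
\cL_{D^Z_{sig}}\otimes\cL_{D^Z}^{4},\qquad
\cL_{D^Z_{sig}}^2\otimes\cL_{D^Z\otimes T_\CC Z}\otimes\cL_{D^Z}^{-22},\qquad
\cL_{D^Z_{sig}}\otimes\cL_{D^Z\otimes T_\CC Z}^{-4}\otimes\cL_{D^Z}^{8}
\]
have holonomy $(-1)^{d(\gamma)}$, $1$ and $(-1)^{d(\gamma)}$ respectively.
\end{corollary}

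\begin{remark}
In the formulas of \cite{HL} for determinant lines and $\eta$-invariants, the coefficient of the signature operator has to be doubled. The reason is that the index density of the signature operator of a bundle of rank $4k-2$ or $4k-1$ is $\frac12\Lh$, whereas (\ref{liu}) concerns $\Lh$. For surfaces the two densities are $2+p_1/6$ and $1-p_1/24$, so the correct ratio is $-4$. We compare with \cite{HL} after this correction.
\end{remark}

\subsection{Index Gerbes and Integral Cancellation Formulas}

Let $\dim Z=4k-3$ and let $Y$ be compact. The family $D^Z\otimes V$ has an index in $K^1(Y)=[Y,\mathrm U]$. Let $\DD(D^Z\otimes V)\in H^3(Y;\ZZ)$ be the pullback, under this index, of a fixed generator of $H^3(\mathrm U;\ZZ)\cong\ZZ$. It is additive in $V$, and up to sign it is the Dixmier-Douady class of the index gerbe \cite{CMM,Lo}.

\begin{theorem}\label{gerbe}
If the fiber is $4k-3$ dimensional and $\{\Ah\ch V\}^{(4k)}$ is an integer multiple of $L_k$, then $\DD(D^Z\otimes V)=0$. In particular,
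\[
\sum_{r=0}^m2^{3k-6r}\DD(D^Z\otimes b_r)=0\quad\text{in }H^3(Y;\ZZ).
\]
\end{theorem}

With real coefficients this is \cite[Theorems 2.3.3 and 2.3.4]{HL}.

\begin{corollary}
For $5$ dimensional fibers, $\DD(D^Z\otimes T_\CC Z)=21\DD(D^Z)$. For $9$ dimensional fibers, $8\DD(D^Z\otimes T_\CC Z)=8\DD(D^Z)$.
\end{corollary}

\subsection{Results for $\eta$-invariants}

Let $X$ be a closed Riemannian spin manifold of dimension $4k-1$, with Dirac operator $D_X$ and odd signature operator $B_X$. We write $\et=\frac12(\eta+\dim\ker)$. The mod $2$ Kervaire semicharacteristic of $X$ is
\[
\kappa(X)=\sum_{i=0}^{2k-1}\dim H^i(X;\ZZ/2).
\]

\begin{theorem}\label{eta}
If $(V,U)$ is locally anomaly free, then
\[
\frac1\nu\,\et(D_X\otimes V)+\et(B_X\otimes U)\equiv\frac u2\,\kappa(X)\mod\ZZ .
\]
If $k$ is even, then $u$ is even and the right side vanishes.
\end{theorem}

The representation ring of $Spin(4k-1)$ is a free module over that of $SO(4k-1)$, with basis $1$ and the spin representation. So the pairs $(V,U)$ account for all twistings of $D_X$ by virtual representations of $Spin(4k-1)$. The constants left open in \cite[Theorems 2.4.1 and 2.4.2]{HL} are given by the next corollary.

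\begin{corollary}\label{const}
If $\dim X=8m+3$, then
\[
\exp\Big\{2\pi\ii\Big(\et(B_X)-4\sum_{r=0}^m2^{6m-6r}\,\et(D_X\otimes b_r)\Big)\Big\}=(-1)^{\kappa(X)}.
\]
If $\dim X=8m-1$, then
\[
\exp\Big\{2\pi\ii\Big(2\,\et(B_X)-\sum_{r=0}^m2^{6m-6r}\,\et(D_X\otimes b_r)\Big)\Big\}=1.
\]
\end{corollary}

The square of the first formula is the integrality theorem of Fischer and Kreck.

A \emph{filling} of $X$ will mean a compact spin manifold $W$ with $\partial W=X\sqcup X$. It is given a metric which is a product near the boundary and extends that of $X$.

\begin{theorem}\label{fill}
Every closed spin manifold $X$ of dimension $4k-1$ has a filling $W$ such that, for every metric on $X$ and every $V\in\cR$,
\begin{equation}\label{good}
\et(D_X\otimes V)\equiv\frac12\int_W\Ah\ch V\mod\nu\ZZ .
\end{equation}
\end{theorem}

\begin{corollary}[Conjectures 4.1 and 4.2 of \cite{HZ}]\label{hz}
If $\dim X=8m+3$, then $\et(D_X\otimes\Theta_2)$ is congruent modulo $2\ZZ[[q^{1/2}]]$ to a holomorphic modular form of weight $4m+2$ over $\Gamma^0(2)$. On a spin $\ZZ/N$ manifold of dimension $8m+4$, the mod $2N$ index of the Dirac operator twisted by $\Theta_2$ is also represented by such a form.
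\end{corollary}

\section{Proofs}

We first prove the results on $\eta$-invariants. The theorems on determinant lines and gerbes are deduced from them.

\subsection{Preliminaries}

Let $Q$ be a compact spin manifold of dimension divisible by $4$, with all data of product type near the boundary. The Atiyah-Patodi-Singer theorem \cite{APS} states that
\begin{equation}\label{aps}
\ind(D_Q\otimes E)=\int_Q\Ah\ch E-\et(D_{\partial Q}\otimes E).
\end{equation}
If $\dim Q\equiv4\bmod8$ and $E$ is real, the operators are quaternionic. In that case the index and $\dim\ker(D_{\partial Q}\otimes E)$ are even.

Let $\Delta_\pm$ be the half spinor bundles of a spin bundle of rank $4k$. Along the boundary of a $4k$-manifold each of them restricts to the spinor bundle of the boundary. If $e$ denotes the Euler form, then in degrees up to $4k$
\begin{equation}\label{half}
\Ah\ch\Delta_+=\tfrac12(\Lh\pm e).
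\end{equation}
Put $h(X)=\sum_i\dim H^{2i}(X;\RR)=\dim\ker B_X$. For a filling $W$ of $X$, the signature theorem of \cite{APS} reads
\begin{equation}\label{sig}
\et(B_X)=\frac14\int_WL_k-\frac14\sign W+\frac12h(X).
\end{equation}
By (\ref{aps}), (\ref{half}) and (\ref{sig}), $\ind(D_W\otimes\Delta_+)=\frac12(\sign W\pm\chi(W))-h(X)$. Hence
\begin{equation}\label{par}
\sign W\equiv\chi(W)\mod2 .
\end{equation}

Let $\cT(X)$ be the torsion subgroup of $H^{2k}(X;\ZZ)$. Poincar\'e duality gives $h(X)=\sum_{i\le2k-1}\dim H^i(X;\RR)$. The universal coefficient theorem then gives
\begin{equation}\label{uct}
\kappa(X)\equiv h(X)+\dim\big(\cT(X)\otimes\ZZ/2\big)\mod2 .
\end{equation}

A spin $\ZZ/N$ manifold is a compact spin manifold $Q$ whose boundary is identified with $N$ copies of a closed spin manifold \cite{MS}. Identifying these copies gives a space $\overline Q$. The bordism groups of spin $\ZZ/N$ manifolds are $\pi_*(MSpin\wedge S/N)$, where $S/N$ is the Moore spectrum.

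A filling $W$ of $X$ is a $\ZZ/2$ manifold whose Bockstein is $[X]$, and $\Wb$ is a closed smooth manifold. If we match the outward normals of the two copies of $X$, then $TW$ descends to a spin bundle $T$ of rank $4k$ on $\Wb$. In $T\Wb$ the outward normal is matched with the inward one. Therefore
\begin{equation}\label{mob}
T\Wb\oplus\RR\cong T\oplus\ell,
\end{equation}
where $\ell$ is the pullback of the M\"obius bundle by a map $\Wb\to S^1$.

For a Hermitian bundle $E$ on $\Wb$ with a connection of product type near $X$, set
\[
j(E)=\frac12\int_W\Ah\ch E-\et(D_X\otimes E)\mod\ZZ .
\]
By (\ref{aps}), $j(E)$ lies in $\frac12\ZZ/\ZZ$. It depends continuously on the connection and is additive. So it defines a homomorphism $j:K(\Wb)\to\frac12\ZZ/\ZZ$. A Bott class supported in a ball in the interior of $W$ has $j=\frac12$.

Finally, $\Omega^{Spin}_{4k-1}$ is a finite $2$-group, and we have the following description of $MSpin$.

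\begin{theorem}[Anderson-Brown-Peterson, \cite{ABP}]\label{abp}
After localization at $2$,
\[
MSpin\simeq\bigvee_\alpha ko\langle n_\alpha\rangle\vee H,
\]
where each $ko\langle n_\alpha\rangle$ is a connective cover of $KO$, and $H$ is a wedge of suspensions of $H\ZZ/2$. Only finitely many summands begin in each degree.
\end{theorem}

\subsection{Proofs of Theorem \ref{fill} and Corollary \ref{hz}}

Let $J$ be a Bott manifold, that is, a closed spin $8$-manifold with $\Ah$-genus $1$ and signature $0$. The only Stiefel-Whitney numbers of a spin $8$-manifold that can be nonzero are $w_4^2$ and $w_8$. Both equal the signature modulo $2$, so all Stiefel-Whitney numbers of $J$ vanish.

\begin{lemma}\label{bott}
$X$ has a filling $W$ such that $W\times J$ bounds as a spin $\ZZ/2$ manifold.
\end{lemma}

\begin{proof}
Localize at $2$, and let $\iota:H\to MSpin$ be the inclusion given by Theorem \ref{abp}. Since $\pi_{4k-1}KO=0$, we have $[X]=\iota_*x$ for some $x\in\pi_{4k-1}H$. As $2x=0$, the class $x$ is the Bockstein of some $w\in\pi_{4k}(H\wedge S/2)$. Represent $\iota_*w$ by a $\ZZ/2$ manifold $W$. After attaching two copies of a bordism, $W$ is a filling of $X$.

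The class of $W\times J$ is the image of $w$ under
\[
\varphi:\Sigma^8H\xrightarrow{\ \iota\ }\Sigma^8MSpin\xrightarrow{\ \times J\ }MSpin .
\]
The mod $2$ Hurewicz image of $[J]$ is zero. So $\varphi$ is zero in mod $2$ cohomology, and its component in $H$ is null.

Consider the component of $\varphi$ in $ko\langle n_\alpha\rangle$. Its composition with $ko\langle n_\alpha\rangle\to KO$ is null, because $KO\wedge H\ZZ/2$ is contractible \cite{AH} and $KO$ is a ring spectrum. Moreover
\[
\pi_{4k+8}(ko\langle n_\alpha\rangle\wedge S/2)\longrightarrow\pi_{4k+8}(KO\wedge S/2)
\]
is injective. Indeed $\pi_{4k+7}$ vanishes for both spectra, so this is the map induced on $\pi_{4k+8}\otimes\ZZ/2$, whose source is zero or equal to its target. Thus every component of $\varphi_*w$ vanishes.
\end{proof}

Take $W$ as in Lemma \ref{bott}. The lemma says that there is a compact spin manifold $W_1$ with $\partial W_1=X\times J$ such that the closed manifold $(W\times J)\cup-(W_1\sqcup W_1)$ bounds. Give $X\times J$ a product metric. The Pontryagin numbers of a boundary vanish, so (\ref{aps}) on $W_1$ gives, for every $V'\in\cR$,
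\begin{equation}\label{prod}
\et(D_{X\times J}\otimes V')\equiv\int_{W_1}\Ah\ch V'=\frac12\int_{W\times J}\Ah\ch V'\mod\nu\ZZ .
\end{equation}

The rule $\lambda_n\mapsto\sum_i\lambda_i\otimes\lambda_{n-i}$, with $\lambda_0=1$, gives a decomposition
\[
V'(T_1\oplus T_2)=\sum_iV_i(T_1)\otimes V_i'(T_2)
\]
of virtual bundles with connection. Define an additive map $I:\cR\to\cR$ by
\[
I(V')=\sum_i\ind(D_J\otimes V_i')\,V_i .
\]
Give $\lambda_n$ the weight $n$. Since $\ind D_J=1$, the map $I-1$ lowers the weight. Hence $I$ is bijective.

By the index theorem on $J$, the right side of (\ref{prod}) is $\frac12\int_W\Ah\ch I(V')$. For the left side, let $E$ and $E'$ be real bundles on $X$ and $J$. Separation of variables gives
\begin{multline*}
\et(D_{X\times J}\otimes E\otimes E')=\et(D_X\otimes E)\ind(D_J\otimes E')\\
+\dim\ker(D_X\otimes E)\,\dim\ker(D_J^-\otimes E').
\end{multline*}
The last term lies in $\nu\ZZ$. So the left side of (\ref{prod}) is congruent to $\et(D_X\otimes I(V'))$. Taking $V'=I^{-1}(V)$ proves Theorem \ref{fill}. \qed

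For Corollary \ref{hz} we have $k=2m+1$ and $\nu=2$. Apply (\ref{good}) to each coefficient of $\Theta_2$. Modulo $2\ZZ[[q^{1/2}]]$, the series $\et(D_X\otimes\Theta_2)$ equals $\frac12\int_W\Ah\ch\Theta_2$, which is a holomorphic modular form of weight $4m+2$. If $\partial Q$ consists of $N$ copies of $X$, then (\ref{aps}) gives
\[
\ind(D_Q\otimes\Theta_2)\equiv\int_Q\Ah\ch\Theta_2-\frac N2\int_W\Ah\ch\Theta_2\mod2N\ZZ[[q^{1/2}]].
\]
The right side is again such a form. \qed

\subsection{Proof of Theorem \ref{eta}}

Theorem \ref{fill} does not apply to the spinor bundle, which is not in $\cR$. The following three lemmas deal with it.

\begin{lemma}\label{tw}
If $W$ is any filling of $X$ and $U_0\in\cR$ has rank $0$, then
\[
\et(B_X\otimes U_0)\equiv\frac14\int_W\Lh\ch U_0\mod\ZZ .
\]
\end{lemma}

\begin{proof}
By (\ref{half}), the claim is that $j(\Delta_+(T)\otimes U_0(T))=0$. It suffices to show that this class is divisible by $2$ in $K(\Wb)$.

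Triangulate $\Wb$. Let $A$ be a regular neighborhood of the $3$-skeleton, and let $A'$ be the closure of its complement. Then $A'$ retracts onto the dual $(4k-4)$-skeleton.

The spin bundle $T$ is trivial on $A$, because $BSpin(4k)$ is $3$-connected. So $U_0(T)$ is the image of a class $y\in K(\Wb,A)\cong K(A',\partial A')$. The latter group is a module over $K(A')$. On $A'$ we can write $T\cong T'\oplus\RR^3$, and then $\Delta_+(T)|_{A'}=2\Delta(T')$, where $\Delta(T')$ is the spinor bundle of $T'$. Hence $\Delta_+(T)\otimes U_0(T)$ is the image of $2\Delta(T')\cdot y$.
\end{proof}

\begin{lemma}\label{evensig}
If $W$ satisfies (\ref{good}), then $\sign W$ is even.
\end{lemma}

\begin{proof}
By (\ref{par}) and Wu's formula,
\[
\sign W\equiv\chi(W)=\chi(\Wb)\equiv\langle v_{2k}(\Wb)^2,[\Wb]\rangle\mod2 .
\]
The class $v_{2k}(\Wb)^2$ is a polynomial in the squares $w_i(\Wb)^2$. By (\ref{mob}) and $w_1(\ell)^2=0$, we have $w_i(\Wb)^2=w_i(T)^2$, which is the reduction of $c_i(T_\CC)$. So there is an integer polynomial $P(c_1,c_2,\dots)$, homogeneous of cohomological degree $4k$, such that
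\[
\sign W\equiv\langle P(c(T_\CC)),[\Wb]\rangle\mod2 .
\]

Define $\gamma^i\in\cR$ by $\sum\gamma^it^i=\Lambda_{t/(1-t)}(\widetilde T)$, and put $V=P(\gamma^1,\gamma^2,\dots)$. On $BU$, which has only even cells, the Chern character of the $i$-th $\gamma$-operation of the reduced universal bundle is $c_i$ plus higher terms. So the corresponding polynomial in these operations vanishes on the $(4k-1)$-skeleton of $BU$. On the $4k$-skeleton it is the sum of the Bott classes of the top cells, with multiplicities given by the cocycle $P(c)$.

Pull this back by a cellular classifying map of $T_\CC$. We find that $V(T)$ is a sum of Bott classes supported in balls, whose number is congruent to $\sign W$ modulo $2$. Thus $j(V(T))=\frac12\sign W$. But $j(V(T))=0$ by (\ref{good}).
\end{proof}

The next lemma is a consequence of the theory of Brumfiel and Morgan \cite{BM}, which adapts a construction of Brown \cite{Br}. We give a direct proof of what we need.

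\begin{lemma}\label{gauss}
If $k$ is odd and $W$ is any filling of $X$, then
\[
\sign W\equiv2\big(\kappa(X)+h(X)\big)\mod4 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be a compact spin $4k$-manifold, and let $H_0(Q)\subset H^{2k}(Q;\ZZ)$ consist of the classes whose restriction to $\partial Q$ is torsion. Such classes lift to $H^{2k}(Q,\partial Q;\QQ)$, so they have a product $x\cdot x'\in\QQ$. Modulo $\ZZ$ this product is the linking number $\lk(x|_{\partial Q},x'|_{\partial Q})$; this fixes our sign for the nonsingular linking form on $\cT(X)$. Since $2k\equiv2\bmod4$, the Wu class $v_{2k}$ of a spin manifold vanishes.

\emph{Step 1: a function $q_X:\cT(X)\to\QQ/\ZZ$.}
Let $\mathcal M$ be the free abelian group on the isomorphism classes of pairs $(X,\pm a)$, where $X$ is a closed connected spin $(4k-1)$-manifold and $a\in\cT(X)$ is taken up to sign. A disconnected pair stands for the sum of its components. Each $(Q,x)$ with $x\in H_0(Q)$ has a boundary $\partial(Q,x)\in\mathcal M$.

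Suppose $\partial(Q,x)=\partial(Q',x')$. Then $x$ and $x'$ glue to a class $z$ on the closed spin manifold $Q\cup-Q'$, with coefficients in a local system with fiber $\ZZ$. We have $z^2=x\cdot x-x'\cdot x'$, and this integer is even because $v_{2k}=0$. So
\[
\psi(\partial(Q,x))=\tfrac12\,x\cdot x\in\QQ/\ZZ
\]
is well defined and additive on the monoid of boundaries. It extends to the subgroup they generate, and then to $\mathcal M$, because $\QQ/\ZZ$ is divisible. The cylinder shows that $\psi(-X,a)=-\psi(X,a)$.

Put $q_X(a)=\psi(X,a)-\psi(X,0)$. Then $q_X(-a)=q_X(a)$, the functions $q_X$ are additive under disjoint union, and
\begin{equation}\label{qb}
q_{\partial Q}(x|_{\partial Q})=\tfrac12\,x\cdot x\qquad\text{for }x\in H_0(Q).
\end{equation}

\emph{Step 2: $q_X(a+a')-q_X(a)-q_X(a')=\lk(a,a')$.}
Let $K=K(\ZZ,2k)$. Since $\dim X<4k$, the map $(a,a'):X\to K\times K$ is homotopic to a map into $K\vee K$. Hence there is a smooth $f:X\to(-1,1)$, with regular value $0$, such that $a$ comes from a compactly supported class on $\{f>0\}$ and $a'$ from one on $\{f<0\}$. Set
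\[
Q=\{(y,s,t)\in X\times\RR^2:\ st=f(y),\ s^2+t^2\le4\}.
\]
This is a spin manifold with four boundary pieces. They are copies of $X$ near the two halves of the $s$-axis and copies of $-X$ near the two halves of the $t$-axis.

Let $x$ be the pullback of $a$ to the part $s>0,\ t>0$ of $Q$, extended by zero. Let $x'$ be obtained likewise from $a'$ on the part $s>0>t$. Then
\[
\partial(Q,x)=(X,a)+(-X,a)+(X,0)+(-X,0),
\]
so $\frac12x\cdot x\equiv0$. In the same way $\frac12x'\cdot x'\equiv0$. Also
\[
\partial(Q,x+x')=(X,a+a')+(-X,a)+(X,0)+(-X,a').
\]
Applying $\psi$ gives $q_X(a+a')-q_X(a)-q_X(a')\equiv x\cdot x'\equiv\lk(a,a')$.

\emph{Step 3: Gauss sums.}
For a nonsingular quadratic form $q$ on a finite abelian group $\cT$, put
\[
G(q)=|\cT|^{-1/2}\sum_{a\in\cT}e^{2\pi\ii\,q(a)}.
\]
Milgram's formula \cite[Appendix 4]{MH} states that the discriminant form of a nondegenerate even lattice $\Lambda$ has $G=e^{2\pi\ii\sign\Lambda/8}$.

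Let $\Lambda_W$ be the image of $H^{2k}(W,\partial W;\ZZ)$ in $H^{2k}(W;\ZZ)/\text{torsion}$. It is a nondegenerate even lattice of signature $\sign W$, and its dual lattice is $H_0(W)/\text{torsion}$. Let $C\subset\cT(\partial W)$ be the image of the torsion of $H^{2k}(W;\ZZ)$. By Poincar\'e duality the image of $H_0(W)$ in $\cT(\partial W)$ is $C^\perp$, and $C^\perp/C\cong\Lambda_W^*/\Lambda_W$.

By (\ref{qb}), $q_{\partial W}$ vanishes on $C$ and induces the discriminant form on $C^\perp/C$. The cosets of $C$ outside $C^\perp$ contribute zero to the Gauss sum. Therefore
\[
G(q_X)^2=G(q_{\partial W})=e^{2\pi\ii\sign W/8}.
\]

By a theorem of Wall \cite{Wa}, every nonsingular quadratic form on a finite abelian group is the discriminant form of an even lattice. Let $\Lambda$ be such a lattice for $q_X$. Then $\sign W\equiv2\sign\Lambda\bmod8$. The form on $\Lambda/2\Lambda$ is alternating, and its radical has dimension $\dim(\cT(X)\otimes\ZZ/2)$. Hence
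\[
\sign\Lambda\equiv\operatorname{rk}\Lambda\equiv\dim(\cT(X)\otimes\ZZ/2)\mod2 ,
\]
and (\ref{uct}) completes the proof.
\end{proof}

We can now prove Theorem \ref{eta}. Take $W$ as in Theorem \ref{fill}, and write $U=u+U_0$. Adding (\ref{good}) divided by $\nu$, Lemma \ref{tw}, and $u$ times (\ref{sig}), we get modulo $\ZZ$
\begin{multline*}
\frac1\nu\,\et(D_X\otimes V)+\et(B_X\otimes U)\\
\equiv\frac12\int_W\Big(\frac1\nu\Ah\ch V+\frac12\Lh\ch U\Big)+\frac u2\Big(h(X)-\frac12\sign W\Big).
\end{multline*}
The integral vanishes by (\ref{laf}). If $k$ is odd, Lemma \ref{gauss} shows that the last term is congruent to $\frac u2\kappa(X)$.

If $k$ is even, evaluate (\ref{laf}) on the closed spin manifold $(\mathbf HP^2)^{k/2}$, which has signature $1$. By (\ref{half}) this gives
\[
\ind(D\otimes V)+\ind(D\otimes\Delta_+\otimes U_0)+\frac u2=0 .
\]
So $u$ is even. By Lemma \ref{evensig} the last term above is then an integer, and so is $\frac u2\kappa(X)$. \qed

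Corollary \ref{const} is the case of the pairs $(-E_k,1)$ and $(-E_k,2)$.

\subsection{Proofs of Theorem \ref{main} and its corollaries}

Let $X$ be the total space of the pullback of $M$ by a smooth loop $\gamma:S^1\to Y$. Give $S^1$ its bounding spin structure. Give $X$ the metric $g_t=t^{-2}d\theta^2\oplus g^Z$, with Dirac operator $D_{X,t}$.

\begin{theorem}[Bismut-Freed \cite{BF}, Freed \cite{F}]\label{hol}
For a Hermitian bundle $E$ with connection on $M$, the holonomy of $\cL_{D^Z\otimes E}$ along $\gamma$ is
\[
\lim_{t\to0}\exp\{-2\pi\ii\,\et(D_{X,t}\otimes E)\}.
\]
If $\dim Z\equiv2\bmod8$ and $E$ is real, the holonomy of the Pfaffian line is given by the same formula with $\et/2$ in place of $\et$.
\end{theorem}

Identify $(TX,g_t)$ isometrically with $TZ\oplus\RR$ by means of the horizontal unit vector. This identifies $V(TX)$ with $V(TZ)$, $U(TX)$ with $U(TZ)$, and the spinor bundle of $X$ with that of $TZ$. The Levi-Civita connection of $g_t$ becomes $(\nabla^Z\oplus d)+t\omega$, where $\omega$ is a fixed one-form given by the second fundamental form of the fibers.

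In Theorem \ref{hol} the twisting connections are induced by $\nabla^Z$. In Theorem \ref{eta} they are induced by the Levi-Civita connection. Apply (\ref{aps}) on $X\times[0,1]$ to pass from one to the other. Modulo $\ZZ$, the expression
\[
\frac1\nu\,\et(D_{X,t}\otimes V)+\et(B_{X,t}\otimes U)
\]
changes by a Chern-Simons integral. This integral is $O(t)$, since all the curvatures stay bounded as $t\to0$. By Theorems \ref{hol} and \ref{eta}, the holonomy of $\cP_{D^Z\otimes V}\otimes\cL_{D^Z_{sig}\otimes U}$ is therefore $(-1)^{u\kappa(X)}$.

It remains to compute $\kappa(X)$. Let $f_i$ be the dimension of the kernel of $\phi^*-1$ on $H^i(Z;\ZZ/2)$. The Wang sequence gives $\dim H^i(X;\ZZ/2)=f_i+f_{i-1}$. Summing over $i\le2k-1$, we obtain
\[
\kappa(X)\equiv f_{2k-1}=d(\gamma)\mod2 .
\]
A Hermitian line bundle with trivial holonomy along all loops has a parallel unit section. The assertion about $u$ is part of Theorem \ref{eta}. This proves Theorem \ref{main}. \qed

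The corollaries follow from (\ref{liu}), and from $\cP^2\cong\cL$ for odd $k$. For the last assertion of Corollary \ref{odd}, take
\[
Z=S^{4m+1}\times S^{4m+1},\qquad \phi(x,y)=(y,\rho x),
\]
where $\rho$ is a reflection. When $m=0$, give the two circles the same spin structure. The map $\phi$ preserves the orientation and the spin structure, so its mapping torus is a spin family over $Y=S^1$. It exchanges the two generators of $H^{4m+1}(Z;\ZZ/2)$. Hence $d(\gamma)=1$ for the generating loop. \qed

\subsection{Proof of Theorem \ref{gerbe}}

We use the following two results.

\begin{theorem}[Freed-Melrose, \cite{FM}]\label{fm}
Let $Q$ be an even dimensional spin $\ZZ/N$ manifold and $E$ a bundle on $\overline Q$. Then $\ind(D_Q\otimes E)$ modulo $N$ is the pairing of $[E]$ with the fundamental class of $Q$ in $K$-homology with $\ZZ/N$ coefficients.
\end{theorem}

\begin{theorem}[Ebert, \cite{Eb}]\label{eb}
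For an oriented bundle with closed odd dimensional fibers, $\ind B^Z_{sig}=0$ in $K^1(Y)$.
\end{theorem}

Let $\{\Ah\ch V\}^{(4k)}=aL_k$ with $a\in\ZZ$. The pair $(\nu V,-2a)$ is locally anomaly free. By Theorem \ref{eta}, $\et(D_X\otimes V)-2a\,\et(B_X)$ is an integer for every closed spin $(4k-1)$-manifold $X$. Hence (\ref{aps}) gives
\begin{equation}\label{modN}
\ind(D_{Q'}\otimes V)\equiv a\ind\big(D_{Q'}\otimes(\Delta_+\oplus\Delta_-)\big)\mod N
\end{equation}
for every spin $\ZZ/N$ manifold $Q'$ of dimension $4k$.

Since $H^3(Y;\ZZ)$ is finitely generated, it suffices to show that $\DD(D^Z\otimes V)$ pairs to zero with every $z\in H_3(Y;\ZZ/N)$, for every $N$.

We first check that $z$ is represented by a map $f:\overline Q\to Y$, where $Q$ is a spin $\ZZ/N$ manifold of dimension $3$. Regard $z$ as an integral homology class of $Y_+\wedge S/N$, and consider the Atiyah-Hirzebruch spectral sequence for spin bordism. The differential $d_3$ lands in homological degree $0$, which is split off by base points of $Y$. So $d_3$ vanishes on $z$. The differential $d_2$ is reduction modulo $2$ followed by the dual of $Sq^2$ on $H^1(Y_+\wedge S/N;\ZZ/2)$. It is zero for odd $N$. For even $N$, let $\sigma$ be the bottom class of $S/N$. The only classes on which $Sq^2$ can be nonzero are $y\otimes\sigma$ with $y\in H^1(Y;\ZZ/2)$, and
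\[
Sq^2(y\otimes\sigma)=Sq^1y\otimes Sq^1\sigma=Sq^1(Sq^1y\otimes\sigma).
\]
This vanishes on integral classes. So $z$ survives, and $Q$ exists.

Let $Q'$ be the total space of the pullback of $M$ to $Q$. The spin bundle defined by $TQ$ on the $3$-complex $\overline Q$ is trivial. So on $\overline{Q'}$ we have $V(TQ')\cong V(TZ)$, and $\Delta_+\oplus\Delta_-$ is the sum of four copies of the spinor bundle of $TZ$.

By Theorem \ref{fm}, functoriality of the $K$-theory pushforward, and the family index theorem, the mod $N$ index of $D_{Q'}\otimes E$ is the pairing of $f^*\ind(D^Z\otimes E)\in K^1(\overline Q)$ with the fundamental class of $Q$. By Theorem \ref{eb}, the right side of (\ref{modN}) is therefore zero modulo $N$.

Now consider the left side. The component of $\ind(D^Z\otimes V)$ in the torsion free group $H^1(Y;\ZZ)$ is given by $\int_Z\{\Ah\ch V\}^{(4k-2)}$, which is zero. So the index is represented by a map $Y\to\mathrm{SU}$. On the $3$-complex $\overline Q$ this map factors, up to homotopy, through $S^3=\mathrm{SU}(2)$. The pairing with the fundamental class is then, up to sign, the mod $N$ degree of the map $\overline Q\to S^3$. That degree is $\pm\langle\DD(D^Z\otimes V),z\rangle$. So this number vanishes by (\ref{modN}), and Theorem \ref{gerbe} follows. \qed

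\end{document}
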